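\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathcal{O}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rr}{r}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$p$-elementary groups of rank larger than the dimension}
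\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every odd prime $p$ and every $n\ge 2p-4$ we show that $(\ZZ/p\ZZ)^{n+1}$ acts
faithfully on a smooth Fano $n$-fold with an integral decomposition of the diagonal,
namely on the Fermat hypersurface of degree $p$. We also show that the diagonal subgroup
$(\ZZ/p\ZZ)^n$ is a maximal $p$-elementary subgroup of the Cremona group of rank $n$.
\end{abstract}

\section{Introduction}\label{section-Introduction}
The ground field $\Bbbk$ is algebraically closed and has characteristic $0$.
We write $\Cr_n(\Bbbk)=\Bir(\PP^n)$ for the \textit{Cremona group} of rank $n$.
For a prime $p$, a \textit{$p$-elementary group} is a group $G\simeq(\ZZ/p\ZZ)^r$,
and $\rr(G):=r$ is its rank.

The largest rank of a $p$-elementary subgroup of $\Cr_2(\Bbbk)$ was found by
A.~Beauville \cite{Beauville}. Yu.~Prokhorov \cite{Prokhorov-p}, \cite{Prokhorov-2}
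took up the same problem for $\Cr_3(\Bbbk)$ and for rationally connected threefolds.
All finite abelian groups acting on such threefolds have now been classified by
K.~Loginov \cite{Loginov}. In arbitrary dimension there is the following bound of
J.~Koll\'ar and Z.~Zhuang.

\begin{theorem}[{\cite{KZ}}]\label{theorem-KZ}
Let $X$ be a rationally connected variety of dimension $n$ and let $G\subset\Bir(X)$ be
a $p$-elementary group. Then
\[
\rr(G)\le n+\Bigl\lfloor \frac{n}{p-1}\Bigr\rfloor .
\]
\end{theorem}

For rationally connected varieties this is sharp (see e.g. \cite{Loginov}).
For $\Cr_n(\Bbbk)$ it is sharp if $p\le 3$, by products of lines and Fermat cubic
surfaces, and if $p>n+1$, by the diagonal subgroup. For the other primes even the
following seems to be unknown.

\begin{question}\label{question}
Let $p\ge5$. Does $\Cr_n(\Bbbk)$ contain $(\ZZ/p\ZZ)^{n+1}$ for some $n$?
\end{question}

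For exponent $4$ the answer is positive: $(\ZZ/4\ZZ)^5$ embeds into $\Cr_4(\Bbbk)$
\cite{Loginov}. To give a negative answer for $p\ge5$ one has to use a property of
rational varieties that is stronger than rational connectedness. The standard candidate is
the existence of an integral decomposition of the diagonal. This property implies the
triviality of all unramified cohomology \cite{Merkurjev}, and it is the one that is
disproved by the degeneration arguments of \cite{Voisin}, \cite{CTP}, \cite{Totaro},
\cite{Schreieder}. Our main theorem shows that it does not force $\rr(G)\le n$ for any
odd $p$. In fact it can improve the second term in Theorem~\ref{theorem-KZ}
asymptotically only by a factor less than $2$.

\begin{theorem}\label{main}
Let $p$ be an odd prime. If $n\ge 2p-4$, then the Fermat hypersurface
\[
\{x_0^p+\dots+x_{n+1}^p=0\}\subset\PP^{n+1},
\]
on which $(\ZZ/p\ZZ)^{n+1}$ acts faithfully, has an integral decomposition of the
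diagonal.
\end{theorem}

\begin{corollary}\label{main-rank}
For every odd prime $p$ and every $n\ge1$ there is a smooth Fano variety $X$ of dimension
$n$ with an integral decomposition of the diagonal and a $p$-elementary group
$G\subset\Aut(X)$ with
\[
\rr(G)= n+\Bigl\lfloor \frac{n}{2p-4}\Bigr\rfloor .
\]
In particular, in dimensions $2p-4$ and $2p-3$ the bound of Theorem~\textup{\ref{theorem-KZ}}
is attained on such varieties.
\end{corollary}

For $p=3$, Theorem~\ref{main} is due to J.-L.~Colliot-Th\'el\`ene \cite{CT}. The first
new case is the Fermat quintic sixfold. For $p\ge5$, a very general hypersurface of
degree $p$ and dimension $2p-4$ has no decomposition of the diagonal \cite{Schreieder}.

Our second result concerns the Cremona group itself. It shows that a group as in
Question~\ref{question} can never be obtained by enlarging the diagonal one.

\begin{theorem}\label{main-Cremona}
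Let $H\simeq(\ZZ/m\ZZ)^n$ be the $m$-torsion subgroup of the diagonal torus of
$\Cr_n(\Bbbk)$ and let $G\subset\Cr_n(\Bbbk)$ be a finite group that commutes with $H$.
\begin{enumerate}
\item If $m\ge3$, then $G$ is abelian and is generated by at most $n$ elements.
\item If $m=2$, then $G$ has a subgroup with these properties whose index divides $2^n$.
\end{enumerate}
In particular, for every odd prime $p$ and every $n$, the diagonal subgroup
$(\ZZ/p\ZZ)^n$ is a maximal $p$-elementary subgroup of $\Cr_n(\Bbbk)$.
\end{theorem}

These results do not answer Question~\ref{question}. We do not know whether the
hypersurfaces in Theorem~\ref{main} are stably rational for $p\ge5$
(cf. Remark~\ref{remark-dichotomy}), nor whether $2p-4$ is the smallest possible dimension.

The paper is organized as follows. Sect.~\ref{section-Preliminaries} collects some facts
on zero-cycles. In Sect.~\ref{section-quotients} we use the group action to show that the
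group of zero-cycles of degree $0$ on a Fano Fermat hypersurface of degree $p$ is
$p$-primary. In Sect.~\ref{section-lines} we use a linear subspace, which is not invariant
under the group, to show that it is killed by $(p-1)!$. Theorem~\ref{main} follows by
combining Propositions~\ref{proposition-quotients} and~\ref{proposition-lines}.
Sect.~\ref{section-MMP} is independent of the others and contains the proof of
Theorem~\ref{main-Cremona}.

\section{Preliminaries}\label{section-Preliminaries}
\noindent{\bf Notation.}
\begin{itemize}
\item $F$ denotes an arbitrary field containing $\Bbbk$.
\item For a smooth projective variety $X$ over $\Bbbk$, $A_0(X_F)\subset\CH_0(X_F)$ is the
group of classes of zero-cycles of degree $0$ on $X_F$.
\item $\mu_d\subset\Bbbk^*$ is the group of $d$-th roots of unity.
\item $\Fix(h)$ is the locus of fixed points of an automorphism $h$.
\end{itemize}

\noindent{\bf Decomposition of the diagonal.}
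A smooth projective variety $X$ has an \textit{integral decomposition of the diagonal} if
$\Delta_X=X\times o+Z$ in the Chow group of $X\times X$, where $o\in X(\Bbbk)$ and the
cycle $Z$ is supported on $D\times X$ for a proper closed subset $D\subset X$. This holds
if and only if $A_0(X_F)=0$ for all $F$ \cite[\S1]{ACTP}. It holds for all stably rational
varieties.

\begin{remark}\label{remark-points}
Fix $o\in X(\Bbbk)$ and an integer $e$. Assume that $e(P-o)=0$ in $\CH_0(X_F)$ for all $F$
and all $P\in X(F)$. Then $e\cdot A_0(X_F)=0$ for all $F$. Indeed, a closed point
$P\in X_F$ with residue field $F'$ defines a point of $X(F')$, and pushing forward along
$X_{F'}\to X_F$ gives $e(P-\deg(P)\,o)=0$.
\end{remark}

\begin{lemma}\label{lemma-product}
If $X_1$ and $X_2$ have integral decompositions of the diagonal, then so does
$X_1\times X_2$.
\end{lemma}
\begin{proof}
Let $o_i\in X_i(\Bbbk)$ and $P_i\in X_i(F)$. The points $(P_1,P_2)$, $(o_1,P_2)$,
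$(o_1,o_2)$ are rationally equivalent over $F$. Now apply Remark~\ref{remark-points}.
\end{proof}

The next lemma is the usual transfer argument.

\begin{lemma}\label{lemma-transfer}
Let $X$ be a smooth projective variety and let $\Gamma\subset\Aut(X)$ be a finite group
such that $X/\Gamma$ is rational. Then $\sum_{\gamma\in\Gamma}\gamma_*$ is zero on
$A_0(X_F)$.
\end{lemma}
\begin{proof}
Let $n=\dim X$. Choose a non-empty $\Gamma$-invariant open subset $U\subset X$ such that
$\Gamma$ acts freely on $U$ and $V:=U/\Gamma$ is isomorphic to an open subset of $\PP^n$.
Let $\pi\colon U\to V$ be the quotient map and let $W\subset\PP^n\times X$ be the closure
of $\{(\pi(x),x)\mid x\in U\}$. Since $\pi$ is finite, the part of $W$ over $V$ is this
graph itself. Hence the homomorphism $W_*\colon\CH_0(\PP^n_F)\to\CH_0(X_F)$ sends a
closed point $y\in V_F$ to $\pi^*y$.

By the moving lemma, any class in $A_0(X_F)$ is represented by a cycle $z$ supported in
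$U_F$. Then
\[
\sum_{\gamma\in\Gamma}\gamma_*z=\pi^*\pi_*z=W_*(\pi_*z)=0,
\]
because $\pi_*z$ is a zero-cycle of degree $0$ on $\PP^n_F$.
\end{proof}

\section{Quotients of Fermat hypersurfaces}\label{section-quotients}
In this section $X\subset\PP^{n+1}$, $n\ge1$, is the Fermat hypersurface of an arbitrary
degree $d\ge2$. The group $G:=\mu_d^{n+2}/\mu_d\simeq(\ZZ/d\ZZ)^{n+1}$ acts on it
faithfully by multiplication of coordinates. We prove the following.

\begin{proposition}\label{proposition-quotients}
If $d\le n+1$, then $A_0(X_F)\otimes\ZZ[1/d]=0$ for all $F$.
\end{proposition}

The idea of decomposing by characters of $G$ and splitting the coordinates into two groups
comes from the work of T.~Shioda and T.~Katsura \cite{SK} on the cohomology of $X$.

Fix a generator $\zeta\in\mu_d$. For a subset $S\subset\{0,\dots,n+1\}$, let $g_S\in G$
multiply $x_i$ by $\zeta$ for $i\in S$ and fix the other coordinates.

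\begin{lemma}\label{lemma-rational}
If $S$ and its complement are non-empty, then $g_S$ has order $d$ and
$X/\langle g_S\rangle$ is rational.
\end{lemma}
\begin{proof}
Pick $i\in S$ and $j\notin S$. Put $t=x_i/x_j$, $u_a=x_a/x_i$ for $a\in S\setminus\{i\}$,
and $v_b=x_b/x_j$ for $b\notin S\cup\{j\}$. These functions generate $\Bbbk(X)$, and
\[
t^d=-\frac{1+\sum v_b^d}{1+\sum u_a^d}.
\]
The element $g_S$ fixes all $u_a$, $v_b$ and multiplies $t$ by a primitive $d$-th root of
unity. So its field of invariants is generated by the $n$ functions $u_a$, $v_b$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{proposition-quotients}}]
Let $R$ be the ring obtained from $\ZZ[1/d]$ by adjoining a primitive $d$-th root of
unity. It is free over $\ZZ[1/d]$, so it suffices to show that $A:=A_0(X_F)\otimes R$ is
zero. The order of $G$ is invertible in $R$. Hence $A$ is the direct sum of the
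eigenspaces $A_\chi$, where $\chi$ runs over the characters of $G$.

Fix $\chi$. Each of the $d+1$ elements
\[
1,\quad \chi(g_{\{0\}}),\quad \chi(g_{\{0,1\}}),\quad\dots,\quad\chi(g_{\{0,\dots,d-1\}})
\]
is a $d$-th root of unity, so two of them are equal. Thus $\chi(g_S)=1$ for some non-empty
$S\subset\{0,\dots,d-1\}$. Since $d\le n+1$, we have $n+1\notin S$. By
Lemmas~\ref{lemma-rational} and~\ref{lemma-transfer} the operator
$1+g_S+\dots+g_S^{d-1}$ is zero on $A$. On $A_\chi$ it is multiplication by $d$.
Therefore $A_\chi=0$.
\end{proof}

\section{Osculating lines}\label{section-lines}
A.~Roitman \cite{Roitman} used lines with contact of order $d$ to show that $d!$ kills
$A_0$ of a Fano hypersurface of degree $d$ (see also \cite{CL}). If the hypersurface
contains a large linear subspace, one can use lines with contact of order $d-1$ and
save the factor $d$. For cubics containing a line this is classical.

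\begin{proposition}\label{proposition-lines}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge3$ over $\Bbbk$ that
contains a linear subspace $\Lambda$ of dimension $d-2$. Then
$(d-1)!\cdot A_0(X_F)=0$ for all $F$.
\end{proposition}

\noindent{\bf Notation.}
Let $f$ be the equation of $X$ and fix a point $o\in\Lambda(\Bbbk)$. We denote a point of
the projective space and a vector representing it by the same letter.

\begin{lemma}\label{lemma-line}
Let $P\in X(F)$ and $Q\in\Lambda(F)$ be distinct points such that
$f(sP+tQ)=c\,st^{d-1}$ for some $c\in F$. Then $(d-1)(P-o)=0$ in $\CH_0(X_F)$.
\end{lemma}
\begin{proof}
Let $\eta\in\CH_0(X_F)$ be the intersection of the Cartier divisor $X_F$ with the class of
a line in $\PP^{n+1}_F$. If a line $\ell$ lies in $X_F$, then $\eta$ is represented by any
divisor of degree $d$ on $\ell$. Taking a line in $\Lambda$ through $o$ we get
$\eta=d\cdot o$.

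Now let $\ell$ be the line through $P$ and $Q$. If $c\neq0$, then its intersection cycle
with $X_F$ is $(d-1)P+Q$. If $c=0$, then $\ell\subset X_F$ and $(d-1)P+Q$ is a divisor of
degree $d$ on $\ell$. In both cases $(d-1)P+Q=d\cdot o$ in $\CH_0(X_F)$. Finally, $Q$ is
rationally equivalent to $o$, since both are $F$-points of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{proposition-lines}}]
By Remark~\ref{remark-points} it is enough to show that $(d-1)!\,(P-o)=0$ for
$P\in X(F)$. This is clear if $P\in\Lambda$, so let $P\notin\Lambda$. Write
\[
f(sP+tQ)=\sum_{i=0}^{d}s^{d-i}t^i f_i(Q),
\]
where $f_i$ is a form of degree $i$ with coefficients in $F$. Here $f_0=f(P)=0$, and
$f_d=f$ vanishes on $\Lambda$. Put
\[
Z:=\{f_1=\dots=f_{d-2}=0\}\subset\Lambda_F\simeq\PP^{d-2}_F .
\]
This is the zero scheme of a section of the vector bundle
$\OOO(1)\oplus\dots\oplus\OOO(d-2)$ of rank $d-2$. Whatever the dimension of $Z$ is, the top
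Chern class of this bundle is represented by a zero-cycle supported on $Z$
\cite[\S14.1]{Fulton}. So there are closed points $Q_j\in Z$ with residue fields $F_j$ and
integers $m_j$ such that
\[
\sum m_j\,[F_j:F]=(d-2)!.\eqno(*)
\]
Regard $Q_j$ as a point of $\Lambda(F_j)$. Then
$f(sP+tQ_j)=f_{d-1}(Q_j)\,st^{d-1}$. By Lemma~\ref{lemma-line} we have $(d-1)(P-o)=0$ in
$\CH_0(X_{F_j})$. Pushing forward to $X_F$ we get
\[
[F_j:F]\,(d-1)(P-o)=0\quad\text{in }\CH_0(X_F).
\]
It remains to multiply by $m_j$, sum over $j$, and use $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Let $X$ be our hypersurface. Since $p$ is odd and $n+2\ge 2(p-1)$, it contains the linear
subspace of dimension $p-2$ given by
\[
x_{2i}+x_{2i+1}=0\quad(0\le i\le p-2),\qquad x_j=0\quad(j\ge 2p-2).
\]
By Proposition~\ref{proposition-lines} the group $A_0(X_F)$ is killed by $(p-1)!$.
Further, $p\le 2p-3\le n+1$. So by Proposition~\ref{proposition-quotients} every element
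of $A_0(X_F)$ is killed by a power of $p$. Hence $A_0(X_F)=0$ for all $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{main-rank}}]
Write $n=k(2p-4)+l$ with $0\le l<2p-4$. Let $Y$ be the Fermat hypersurface of degree $p$
and dimension $2p-4$, and put $X:=Y^k\times\PP^l$. This is a smooth Fano variety. It has an
integral decomposition of the diagonal by Theorem~\ref{main} and
Lemma~\ref{lemma-product}. The product of the diagonal $p$-elementary groups of the factors
acts on $X$ faithfully and has rank $k(2p-3)+l=n+k$. If $n=2p-4$ or $n=2p-3$, then
$k=1=\lfloor n/(p-1)\rfloor$.
\end{proof}

\begin{remark}\label{remark-dichotomy}
Let $X$ be as in Theorem~\ref{main}. If $X\times\PP^l$ is rational, then
$\Cr_{n+l}(\Bbbk)$ contains $(\ZZ/p\ZZ)^{n+l+1}$. So for each $p\ge5$ either the answer to
Question~\ref{question} is positive, or all the hypersurfaces of degree $p$ in
Theorem~\ref{main} are stably irrational although their diagonals decompose.
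\end{remark}

\section{Groups commuting with the diagonal subgroup}\label{section-MMP}
\noindent{\bf Notation.}
In this section $K=\Bbbk(x_1,\dots,x_n)$, $m\ge2$, and $H=\mu_m^n$ acts on $K$ by
multiplication of the variables. We put
\[
\omega:=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.
\]
An invertible monomial change of variables preserves $H$ and, up to sign, $\omega$. A
divisorial valuation of $K$ is called \textit{toric} if it becomes $\ord_{x_1}$ after such
a change. Theorem~\ref{main-Cremona} will be deduced from the following statement.

\begin{proposition}\label{proposition-toric}
Let $n\ge1$ and let $G\subset\Cr_n(\Bbbk)$ be a finite group that contains $H$ in its
center. If $m\ge3$, then $G$ preserves a toric valuation. If $m=2$, then a subgroup of
index at most $2$ does.
\end{proposition}

We include a proof of the next well-known fact.

\begin{lemma}\label{lemma-pole}
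Let $E$ be a prime divisor on a normal variety with function field $K$. If $\omega$ has a
pole along $E$, then the valuation $v=\ord_E$ is toric.
\end{lemma}
\begin{proof}
If $v(x_i)=0$ for all $i$, then $\omega$ is regular at the generic point of $E$. So after a
monomial change we may assume that $e:=v(x_1)>0$ and $v(x_2)=\dots=v(x_n)=0$. Write
$x_1=ut^e$, where $t$ is a local equation of $E$ and $u$ is a unit. Then
\[
\omega=\Bigl(e\,\frac{dt}{t}+\frac{du}{u}\Bigr)\wedge\frac{dx_2}{x_2}\wedge\dots\wedge
\frac{dx_n}{x_n}.
\]
The pole is simple, so its residue is non-zero. This means that the restrictions of
$x_2,\dots,x_n$ to $E$ are algebraically independent. Hence $v$ is trivial on
$\Bbbk(x_2,\dots,x_n)$. Since $v(x_1)>0$, we get $v=\ord_{x_1}$.
\end{proof}

In the proof below we compare the smoothness of a fixed locus with the connectedness of an
ample divisor, as was done for threefolds in \cite{Prokhorov-2}.

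\begin{proof}[Proof of Proposition~\textup{\ref{proposition-toric}}]
Regularize the action of $G$ and run the $G$-equivariant minimal model program
(see \cite{BCHM}, \cite{Prokhorov-MMP}). We obtain a projective $G$-variety $X$ with
function field $K$ and a $G$-equivariant contraction $f\colon X\to B$ with the following
properties: $X$ has terminal singularities, every $G$-invariant Weil divisor on $X$ is
$\QQ$-Cartier, $\dim B<n$, the divisor $-K_X$ is $f$-ample, and $\rho(X/B)^G=1$.

Let $X_b$ be a general fiber. The divisor of $\omega$ is a canonical divisor, so its
restriction to $X_b$ is not effective. Thus $\omega$ has a pole along a prime divisor
$E\subset X$ that dominates $B$. By Lemma~\ref{lemma-pole} we may assume that
$\ord_E=\ord_{x_1}$. Let $h\in H$ multiply $x_1$ by a generator of $\mu_m$ and fix the
other variables. Then $E\subset\Fix(h)$, and $h$ acts on the normal line at a general point
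of $E$ by a primitive $m$-th root of unity $\zeta$.

Let $E=E_1,\dots,E_N$ be the $G$-orbit of $E$. Each $E_i$ dominates $B$. Since $h$ is
central, each $E_i$ is a component of $\Fix(h)$ with the same normal eigenvalue $\zeta$.
The locus $\Fix(h)$ is smooth outside $\Sing(X)$. Hence
\[
E_i\cap E_j\subset\Sing(X)\qquad\text{for } i\neq j.\eqno(**)
\]
Also, $\Sing(X)\cap X_b$ has codimension at least $3$ in $X_b$, because $X$ is terminal.

Assume that $\dim X_b\ge2$. The divisor $D:=\sum E_i$ is $G$-invariant, hence
$\QQ$-Cartier. It dominates $B$ and $\rho(X/B)^G=1$, so $D$ is $f$-ample. Cutting $X_b$ by
general hyperplanes we get an irreducible normal projective surface $S$ disjoint from
$\Sing(X)$. The set $D\cap S$ supports an ample divisor on $S$, so it is connected. The
sets $E_i\cap S$ are non-empty, and by $(**)$ they are pairwise disjoint. Therefore $N=1$.

Assume that $\dim X_b=1$. Then $X_b\simeq\PP^1$ is disjoint from $\Sing(X)$. The element
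$h$ acts trivially on $B$, because $E\subset\Fix(h)$ dominates $B$. So $h$ acts on $X_b$
with exactly two fixed points, and its eigenvalues on the tangent lines at these points are
inverse to each other. By $(**)$ the sets $E_i\cap X_b$ are pairwise disjoint. They are
non-empty and consist of fixed points with eigenvalue $\zeta$. Therefore $N\le2$, and
$N=1$ if $\zeta\neq\zeta^{-1}$, that is, if $m\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main-Cremona}}]
Replacing $G$ with $GH$ does not decrease the group, so in case (i) we may assume that
$H\subset G$. The same is true in case (ii): the subgroup $G_0\subset GH$ constructed below
contains $H$, and so $[G:G\cap G_0]=[GH:G_0]$.

We claim that there is a subgroup $H\subset G_0\subset G$ that preserves a valuation $v$ of
$K$ over $\Bbbk$ with value group $\ZZ^n$ and residue field $\Bbbk$, where $G_0=G$ if
$m\ge3$ and $[G:G_0]$ divides $2^n$ if $m=2$. We use induction on $n$, the case $n=0$ being
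trivial. By Proposition~\ref{proposition-toric} we may assume that the stabilizer $G_1$ of
$\ord_{x_1}$ equals $G$ (resp. has index at most $2$). It contains $H$ and acts on the
residue field $\Bbbk(x_2,\dots,x_n)$. This action commutes with the image of $H$, which is
the diagonal group $\mu_m^{n-1}$. Apply the induction hypothesis to the image of $G_1$ and
compose $\ord_{x_1}$ with the resulting valuation. This proves the claim.

An ordered abelian group has no non-trivial order-preserving automorphisms of finite order.
So $v(g\varphi)=v(\varphi)$ for all $g\in G_0$ and $\varphi\in K^*$. Since $G_0$ acts
trivially on the residue field $\Bbbk$, the residue of $g\varphi/\varphi$ depends only on
$g$ and $v(\varphi)$. We obtain a homomorphism
\[
G_0\longrightarrow\Hom(\ZZ^n,\Bbbk^*)=(\Bbbk^*)^n .
\]
It is injective, because any $g\neq1$ has an eigenvector in $K$ with eigenvalue different
from $1$. Hence $G_0$ is abelian and is generated by at most $n$ elements.
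\end{proof}

\begin{example}
The involutions $x_i\mapsto-x_i$ and $x_i\mapsto1/x_i$ generate a group
$(\ZZ/2\ZZ)^{2n}$ containing $\mu_2^n$. So the index $2^n$ in
Theorem~\ref{main-Cremona}(ii) is sharp.
\end{example}

\begin{example}
In Theorem~\ref{main-Cremona}(i) one cannot replace $H$ with a diagonal subgroup of rank
$n-1$. Indeed, consider the group $(\ZZ/3\ZZ)^3$ acting on the Fermat cubic surface. Its
element $g_{\{0,1\}}$ has only isolated fixed points. By \cite{Blanc} it is conjugate in
$\Cr_2(\Bbbk)$ to a linear, hence to a diagonal, transformation. Taking the product with
$\PP^{n-2}$, we get for every $n\ge2$ a subgroup $(\ZZ/3\ZZ)^{n+1}\subset\Cr_n(\Bbbk)$ that
contains a diagonal subgroup $(\ZZ/3\ZZ)^{n-1}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACTP}
A.~Auel, J.-L.~Colliot-Th\'el\`ene, R.~Parimala.
Universal unramified cohomology of cubic fourfolds containing a plane.
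In \emph{Brauer groups and obstruction problems}, Progr. Math. 320 (2017), 29--55.

\bibitem{Beauville}
A.~Beauville. $p$-elementary subgroups of the Cremona group.
\emph{J. Algebra} 314 (2007), 553--564.

\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan.
Existence of minimal models for varieties of log general type.
\emph{J. Amer. Math. Soc.} 23 (2010), 405--468.

\bibitem{Blanc}
J.~Blanc. Linearisation of finite Abelian subgroups of the Cremona group of the plane.
\emph{Groups Geom. Dyn.} 3 (2009), 215--266.

\bibitem{CL}
A.~Chatzistamatiou, M.~Levine. Torsion orders of complete intersections.
\emph{Algebra Number Theory} 11 (2017), 1779--1835.

\bibitem{CT}
J.-L.~Colliot-Th\'el\`ene.
$\mathrm{CH}_0$-trivialit\'e universelle d'hypersurfaces cubiques presque diagonales.
\emph{Algebr. Geom.} 4 (2017), 597--602.

\bibitem{CTP}
J.-L.~Colliot-Th\'el\`ene, A.~Pirutka.
Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable.
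\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 371--397.

\bibitem{Fulton}
W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem{KZ}
J.~Koll\'ar, Z.~Zhuang. Essential dimension of isogenies. Preprint, 2024.

\bibitem{Loginov}
K.~Loginov. Finite abelian groups acting on rationally connected threefolds III:
Classification. arXiv:2611.28885.

\bibitem{Merkurjev}
A.~Merkurjev. Unramified elements in cycle modules.
\emph{J. Lond. Math. Soc.} 78 (2008), 51--64.

\bibitem{Prokhorov-p}
Yu.~Prokhorov. $p$-elementary subgroups of the Cremona group of rank 3.
In \emph{Classification of algebraic varieties}, Eur. Math. Soc. (2011), 327--338.

\bibitem{Prokhorov-2}
Yu.~Prokhorov. $2$-elementary subgroups of the space Cremona group.
In \emph{Automorphisms in birational and affine geometry},
Springer Proc. Math. Stat. 79 (2014), 215--229.

\bibitem{Prokhorov-MMP}
Yu.~Prokhorov. Equivariant minimal model program.
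\emph{Russian Math. Surveys} 76 (2021), 461--542.

\bibitem{Roitman}
A.~A.~Roitman. Rational equivalence of zero-dimensional cycles.
\emph{Mat. Zametki} 28 (1980), 85--90.

\bibitem{Schreieder}
S.~Schreieder. Stably irrational hypersurfaces of small slopes.
\emph{J. Amer. Math. Soc.} 32 (2019), 1171--1199.

\bibitem{SK}
T.~Shioda, T.~Katsura. On Fermat varieties.
\emph{T\^ohoku Math. J.} 31 (1979), 97--115.

\bibitem{Totaro}
B.~Totaro. Hypersurfaces that are not stably rational.
\emph{J. Amer. Math. Soc.} 29 (2016), 883--891.

\bibitem{Voisin}
C.~Voisin. Unirational threefolds with no universal codimension 2 cycle.
\emph{Invent. Math.} 201 (2015), 207--237.

\end{thebibliography}

\end{document}
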